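# Dark Photon Dark Matter from a Charged Higgs Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study dark photon dark matter in the abelian Higgs model when the Higgs carries a charge density, neutralized by a light asymmetric fermion. The adiabatic perturbations generated by inflation separate the two charges, and the resulting plasma oscillations later become cold longitudinal dark photons. We solve the linear problem analytically, including Landau damping. The abundance is proportional to the curvature power spectrum, the asymmetry and the dark Higgs mass. No strings form and isocurvature perturbations are negligible on cosmological scales. For masses between 1 meV and 10 eV we obtain gauge couplings from $10^{-15}$ to $10^{-12}$. These exceed the limit on inflationary production at zero charge by factors between $4\times10^8$ and $7\times10^{10}$.

## 1 Introduction

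Inflation can populate a dark sector that has no couplings to the Standard Model (SM). The case of a massive vector, worked out by Graham, Mardon and Rajendran (GMR) [1], is especially attractive. Its longitudinal mode is produced with a spectrum peaked at short distances, so the relic is cold and safe from isocurvature bounds.

Redi and Tesi [2] asked how much of this survives when the mass $M_A=gf$ comes from the Higgs mechanism. They found that the GMR dynamics requires a symmetry breaking scale $f$ above the inflationary Hubble rate $H_I$. Together with the relic abundance this gives

$$
g\lesssim g_0\equiv 2\times10^{-22}\left(\frac{M_A}{\rm eV}\right)^{5/4}. \tag{1}
$$

Under their reading of the weak gravity conjecture, it also gives $M_A>50$ GeV. East and Huang [3] obtained eq. (1) from string formation. A light radial mode brings back isocurvature constraints [2,4].

Several ways around eq. (1) have been explored. One can let the Higgs expectation value decrease after inflation [5], or assume kination until nucleosynthesis [6]. At $M_A=1$ eV neither takes $g$ much beyond $10^{-18}$. The decay of a Higgs displaced during inflation allows $g\sim10^{-15}$–$10^{-10}$, but needs $M_A\gtrsim100$ eV and a quartic coupling below about $10^{-20}$ [7]. Larger couplings are also possible if the parameters of the theory vary with an additional scalar [6,8], or through non-linear parametric resonance [9,10].

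Here we show that eq. (1) can be exceeded by about ten orders of magnitude with constant couplings, a standard expansion history and linear evolution of the inflationary perturbations. We add one Dirac fermion with a number asymmetry. Gauss' law then forces the Higgs to carry the opposite charge. The Higgs condensate is a fluid, while the fermions stream freely, so an initially neutral perturbation develops an electric field. This field survives as dark matter.

The ingredients have a history. Condensation of a gauged scalar in a background of fermions is well known [11,12]. That curvature perturbations excite sound waves in a rotating scalar, which then become dark matter, is the acoustic misalignment mechanism for axions [13,14], and we borrow this idea. A different mechanism with an abundance linear in the curvature spectrum was given in [15]. What is new is the gauged problem. The mode is gapped, it is sourced only by the difference between two charged components, and it is Landau damped. We compute all three effects.

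Section 2 describes the model and its two phases. Section 3 computes the production of plasma oscillations. Section 4 follows them to the present and discusses the constraints. The linear response and the damping are derived in two appendices.

## 2 The abelian Higgs model at finite density

We take the lagrangian of [2] and add a fermion of charge $-1$,

$$
\mathscr L=-\frac14F_{\mu\nu}^2+|D_\mu\Phi|^2-\lambda\Big(|\Phi|^2-\frac{f^2}{2}\Big)^2+\xi|\Phi|^2R+\bar\psi(i\gamma^\mu D_\mu-m_\psi)\psi . \tag{2}
$$

No Yukawa coupling is allowed, so fermion number is conserved. For $m_\psi>M_A/2$ the dark photon is stable. We work at $g^2\ll\lambda\ll1$ and neglect portal couplings to the SM.

We make three assumptions about the initial state.

1. The fermions fill a Fermi sphere of density $n=Ys$, where $s$ is the SM entropy density. The Higgs is in its lowest energy state with the compensating charge.
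2. This state is in place during radiation domination before the relevant modes enter the horizon. For the examples below, $T\sim10^8$ GeV is early enough.
3. The perturbations are adiabatic and Gaussian, as in single-clock inflation. Their spectrum $P_\zeta$ is approximately flat on the relevant scales.

We treat $Y$ as an input and do not model its origin.

Write $\Phi=\phi e^{i\theta}/\sqrt2$ and $u_\mu=\partial_\mu\theta-gA_\mu$. The radial mode is heavier than the frequencies of interest by a factor of order $\sqrt\lambda/g$. Its derivatives can therefore be dropped, as can the term $\xi R$ for $|\xi|\lesssim1$. The scalar equations become

$$
\phi^2=f^2+\frac{u_\mu u^\mu}{\lambda},\qquad \nabla_\mu(\phi^2u^\mu)=0 . \tag{3}
$$

They describe a charged superfluid with chemical potential $\mu=\sqrt{u_\mu u^\mu}$ and density $n=\phi^2\mu$.

### 2.1 Phases of the theory

The comoving density $N=a^3n$ is constant. Let $a_1$ be the scale factor at which $n=\sqrt\lambda f^3$, and define $\sigma=\sqrt\lambda f/\mu$. Eq. (3) gives the background in closed form:

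$$
\frac{a}{a_1}=\frac{\sigma}{(1+\sigma^2)^{1/3}},\qquad
c_s^2\equiv\frac{d\ln\mu}{d\ln n}=\frac{1+\sigma^2}{3+\sigma^2},\qquad
m\equiv ga\phi=m_0(1+\sigma^2)^{1/6}. \tag{4}
$$

Here $m$ is the comoving plasma frequency of the condensate and $m_0=a_1M_A$. There are two regimes.

- **Conformal phase, $a\ll a_1$.** The charge holds the field at $\phi\gg f$. One has $\mu=\sqrt\lambda\,\phi$, $c_s^2=1/3$ and $m=m_0$.
- **Proca phase, $a\gg a_1$.** The field sits at $\phi=f$, with $c_s^2=1$ and $m=aM_A$.

Two numbers control the calculation:

$$
r\equiv\frac{M_A}{H(a_1)}\simeq3.8\Big(\frac{Y}{\sqrt\lambda}\Big)^{2/3}\frac{M_AM_{\rm Pl}}{f^2},
\qquad
\beta\equiv\Big(\frac{\lambda}{3\pi^2}\Big)^{1/3}, \tag{5}
$$

where $M_{\rm Pl}$ is the reduced Planck mass and we used $g_*=106.75$. For $r\gg1$, modes with $k\sim m_0$ enter the horizon in the conformal phase, at $T_*=r\,T(a_1)$. The squared plasma frequency of the fermions is $\beta m_0^2$. We work to leading order in $r\gg1$ and $\beta\ll1$, with the product $\beta r$ arbitrary.

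## 3 $n\gg\sqrt\lambda f^3$: conformal phase

### 3.1 Charge separation

We use conformal time $\eta$ and Newtonian gauge, with potential $\Psi$. Let $d$ and $d_\psi$ be the fractional perturbations of the condensate and fermion numbers per coordinate volume, as in [16]. The charge separation is $q=d-d_\psi$.

Appendix A shows that, in both phases,

$$
\frac1Z(Zd')'+c_s^2k^2d+(1+3c_s^2)k^2\Psi+m^2q=0,\qquad Z\equiv a\mu, \tag{6}
$$

$$
D'+ik\cos\vartheta\Big(D+6\Psi-\frac{3\beta m_0^2}{k^2}\,q\Big)=0 . \tag{7}
$$

Here $D$ is the perturbation of the fermions moving at an angle $\vartheta$ to $\vec k$, and $d_\psi$ is its angular average.

Define $x=k\eta/\sqrt3$ and $\kappa=\sqrt3\,m_0/k$. The adiabatic initial conditions are $d=D=3\zeta$ and $d'=0$. The potential is that of the radiation era, $\Psi=-2\zeta\,j_1(x)/x$. In our examples the dark sector holds less than 3% of the energy, and we neglect its effect on $\Psi$.

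In the conformal phase the system can be solved exactly by the transform $\hat q(w)=-iw\int_0^\infty q\,e^{iwx}dx$. The result is

$$
\hat q(w)=3\zeta\,\frac{(2G-1)(b-1)}{w^2-1-\kappa^2(1+\beta b)}, \tag{8}
$$

where

$$
G(w)=w^2\Big[1-\frac{w^2-1}{2w}\ln\frac{w+1}{w-1}\Big],\qquad
b(w)=(w^2-1)\Big[\frac{w}{2\sqrt3}\ln\frac{w+\sqrt3}{w-\sqrt3}-1\Big]. \tag{9}
$$

For real $w<\sqrt3$ the last logarithm has imaginary part $-\pi$.

The function $G$ describes the gravitational driving and $b$ describes free streaming. If the fermions were a perfect radiation fluid we would have $b=1$, and no electric field would arise.

### 3.2 Spectrum of plasmons

The branch cuts in eq. (8) give contributions that decay with time. The poles give a longitudinal plasma oscillation, or plasmon. At leading order in $\beta$,

$$
d\simeq q\simeq{\rm Re}\big[\mathcal A\,e^{-iwx}\big],\qquad
\mathcal A=3\zeta\,\frac{(2G-1)(b-1)}{w^2},\qquad w^2=1+\kappa^2 . \tag{10}
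$$

The comoving energy of this oscillation is the sum of kinetic, compression and electric terms:

$$
\mathcal H=\frac{NZ}{2k^2}\big(|d'|^2+\omega^2|d|^2\big),\qquad \omega^2=c_s^2k^2+m^2 . \tag{11}
$$

The comoving number of quanta is $\mathcal H/\omega$. In the conformal phase $\omega/k^2=w\kappa/(3m_0)$ and $Z/m_0=\sqrt\lambda/g$. Averaging over $\zeta$ then gives

$$
\frac{dN_A}{d\ln k}=\frac32\,\frac{\sqrt\lambda}{g}\,N P_\zeta\;\kappa\,W(\kappa),\qquad
W=\frac{(2G-1)^2\,|b-1|^2}{w^3}. \tag{12}
$$

We have $W(0)=1$, and $W\to\frac{16}{225}\kappa^{-7}$ at large $\kappa$. The spectrum thus falls as $1/k$ in the ultraviolet, like that of GMR, and as $k^6$ in the infrared. The plasma frequency sets the position of the peak.

## 4 $n\lesssim\sqrt\lambda f^3$: Proca phase

### 4.1 Dark photon abundance

For $a\gg a_1$ we have $Z\propto a^{-2}$, and the electric field of a plasmon is $E\propto d/k$. The homogeneous part of eq. (6) becomes

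$$
E''-2\frac{a'}{a}E'+(k^2+a^2M_A^2)E=0 . \tag{13}
$$

This is the equation for the longitudinal electric field of a Proca vector. The plasmon therefore turns continuously into a dark photon.

The coefficients of eq. (6) vary on the Hubble time, while $\omega/(aH)\ge r\gg1$ at the transition. Hence $\mathcal H/\omega$ is an adiabatic invariant. Quanta are lost only through Landau damping on the fermions, which operates while $\omega<k$.

Appendix B shows that the surviving fraction is $e^{-\beta r\Delta(\kappa)}$, with

$$
\Delta(\kappa)=\frac{\pi\kappa^3}{6\sqrt3}\big(\sigma_\kappa+2\arctan\sigma_\kappa\big),\qquad
(1+\sigma_\kappa^2)^{1/3}(3+\sigma_\kappa^2)=\frac6{\kappa^2}. \tag{14}
$$

For $\kappa>\sqrt2$ there is no damping and $\Delta=0$. Integrating eq. (12) and multiplying by $M_A=gf$, we obtain

$$
\boxed{\;\frac{\rho_A}{s}=C\,P_\zeta\,Y\sqrt\lambda\,f,\qquad
C=\frac32\int_0^\infty d\kappa\;W(\kappa)\,e^{-\beta r\Delta(\kappa)}\;} \tag{15}
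$$

The coefficient $C$ is close to one for weak damping and decreases slowly with $\beta r$. The abundance does not depend on $H_I$, and it depends on $g$ only through $C$.

The typical momentum at $a_1$ is between one and a few tens of $M_A$. In our examples $T(a_1)$ is above 200 GeV, so the relic is cold.

### 4.2 Size of the gauge coupling

The observed value $\rho_{\rm DM}/s=0.44$ eV fixes $f$, and therefore

$$
\boxed{\;g\simeq4\times10^{-12}\;C\;\frac{M_A}{\rm eV}\;\frac{Y}{10^{-2}}\;\frac{P_\zeta}{10^{-9}}\;\sqrt{\frac{\lambda}{0.03}}\;} \tag{16}
$$

The spectrum $P_\zeta$ is not measured on these scales. Extrapolating from the CMB with a constant tilt gives $(6$–$8)\times10^{-10}$, and we use the round value $10^{-9}$.

The asymmetry is limited by the relic fermions. While relativistic they have energy density $\frac34(3\pi^2)^{1/3}n^{4/3}$, and later they are a hot component of the matter:

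$$
\Delta N_{\rm eff}\simeq32\,Y^{4/3},\qquad
\frac{\Omega_\psi}{\Omega_{\rm DM}}=\frac{m_\psi Y}{0.44\ {\rm eV}} . \tag{17}
$$

We require $\Delta N_{\rm eff}<0.1$ and $\Omega_\psi/\Omega_{\rm DM}\le1\%$, which is somewhat tighter than the limits in [17,18]. Table 1 lists solutions of eqs. (5) and (15) that meet both conditions.

| $M_A$ [eV] | $Y$ | $r$ | $C$ | $f$ [TeV] | $g$ | $g/g_0$ |
|---|---|---|---|---|---|---|
| $10^{-3}$ | $10^{-2}$ | 10 | 0.67 | 0.38 | $2.6\times10^{-15}$ | $7\times10^{10}$ |
| $10^{-2}$ | $10^{-2}$ | 49 | 0.48 | 0.53 | $1.9\times10^{-14}$ | $3\times10^{10}$ |
| $10^{-1}$ | $10^{-2}$ | 210 | 0.31 | 0.81 | $1.2\times10^{-13}$ | $1\times10^{10}$ |
| $1$ | $8\times10^{-3}$ | 570 | 0.22 | 1.4 | $7\times10^{-13}$ | $3\times10^{9}$ |
| $10$ | $8\times10^{-4}$ | 54 | 0.46 | 6.9 | $1.4\times10^{-12}$ | $4\times10^{8}$ |

**Table 1.** Points that reproduce the dark matter abundance, for $\lambda=0.03$ ($\beta=0.10$), $P_\zeta=10^{-9}$ and $m_\psi=0.55M_A$. The last column compares $g$ with the bound (1). Corrections of order $\beta$ are omitted. The first row has $r\simeq10$ and is the least accurate.

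At 1 eV the coupling is more than five orders of magnitude above those reached with kination [6] or with a decreasing expectation value [5]. If kinetic mixing is generated with its one-loop size $eg/16\pi^2$, it is about $10^{-15}$ for $M_A=1$–$10$ eV. This lies at the lower end of the range targeted by experiments [6].

### 4.3 Strings and non-linear effects

We can take $H_I<f$, so that inflation produces no strings. This is compatible with assumption 2, since $T=10^8$ GeV corresponds to $H\sim10^{-2}$ GeV. The GMR contribution is then negligible.

Strings could form later only if the Higgs were driven close to zero [3]. By eq. (3), its shift is $\delta\phi^2=\delta(u_\mu u^\mu)/\lambda$. In the conformal phase eqs. (10) and (11) give a wave energy of order $P_\zeta\,\mu n=P_\zeta\lambda\phi^4$ per logarithmic interval of $k$. Hence $\delta\phi/\phi\sim10^{-4}$.

In the Proca phase the term quadratic in the waves is of relative size $\rho_A/\lambda f^4=CP_\zeta(a_1/a)^3$. The Higgs therefore stays far from the origin at all times. The same ratio controls the non-linear terms, so eq. (13) remains valid after the background charge has become negligible.

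We have not computed wave interactions, but they can be estimated by power counting. Their rates are of order $P_\zeta\,\omega$ in the conformal phase and fall rapidly afterwards. For the modes that dominate eq. (15), $P_\zeta\,\omega\,\eta(a_1)\lesssim10^{-5}$. Modes with $k\gtrsim10^2m_0$ are almost non-dispersive and may steepen, but they hold at most about a tenth of the quanta.

Collisions involving the fermions are of order $g^4$. The momentum that the waves impart to a fermion is always far below the Fermi momentum, so eq. (7) remains linear during production and damping.

### 4.4 Isocurvature constraints

Under assumption 3, all super-horizon regions have the same $Y$ and the same statistics of short modes. They therefore end up with the same mean $\rho_A/s$, and the dark matter inherits the adiabatic perturbation.

What remains is the variance of a density that is quadratic in $\zeta$. At small $k$ its power spectrum is proportional to $\int d^3p\,\mathcal N_p^2$, where $\mathcal N_p\propto p^{-3}dN_A/d\ln p$ is the occupation number. By eq. (12), $\mathcal N_p$ scales as $p^3$ in the infrared and as $p^{-4}$ in the ultraviolet. The integral converges and the spectrum is white:

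$$
\Delta_{\rm iso}(k)\sim(k/m_0)^3 . \tag{18}
$$

In table 1 the scale $m_0$ corresponds today to more than $10^{10}\ {\rm Mpc}^{-1}$, so $\Delta_{\rm iso}<10^{-30}$ at the CMB pivot. No special value of $\xi$ is needed.

**Comment on the weak gravity conjecture.** Ref. [2] imposes $H_I<gM_{\rm Pl}$, which in the GMR scenario requires $M_A>50$ GeV. Every point in table 1 has $f<gM_{\rm Pl}$, so this condition follows from $H_I<f$. The fermion also provides a charged state with mass far below $gM_{\rm Pl}$.

One could adopt a stronger reading, in which the temperature must also stay below $gM_{\rm Pl}$. Our scenario would then be marginal at best, because $T_*$ is a few tenths of that scale.

## 5 Conclusions

We have shown that a charge density changes how inflation produces a Higgsed dark photon. Table 2 compares the two cases.

| | $Y=0$ [1,2] | $Y\neq0$ |
|---|---|---|
| Seed | vacuum fluctuations of the vector | curvature perturbations |
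| $\rho_A/s$ | $\sim H_I^2\sqrt{M_A}/M_{\rm Pl}^{3/2}$ | $CP_\zeta Y\sqrt\lambda f$ |
| $f$ at $M_A=1$ eV | $\gtrsim5\times10^{12}$ GeV | $1.4$ TeV |
| $g$ at $M_A=1$ eV | $\lesssim2\times10^{-22}$ | $7\times10^{-13}$ |
| $H_I<gM_{\rm Pl}$ | needs $M_A>50$ GeV | holds down to 1 meV |

**Table 2.** Inflationary production of a Higgsed dark photon without and with a charge density.

At zero charge the same scale $H_I$ must be large enough to produce the dark matter and small enough to leave the symmetry broken. At finite charge the energy comes from the condensate, which also keeps the Higgs away from the origin. The relic is still cold, longitudinal and adiabatic.

The price is one light fermion and a cold initial state with a sizeable asymmetry, which we have assumed and not derived. Eq. (1) continues to hold for $Y=0$. Our couplings also stay below the general vortex bound of [6] for production at $H\sim M_A$, and models with time-dependent parameters can reach larger values.

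The scenario can be tested through its fermions. The points in table 1 predict $\Delta N_{\rm eff}\simeq0.05$–$0.07$, a percent-level hot component of the dark matter, or both.

## Appendix A: Linear perturbations

The metric is $ds^2=a^2[(1+2\Psi)d\eta^2-(1-2\Psi)d\vec x^{\,2}]$.

### Condensate

To first order the conserved current is $\sqrt{-g}\,\phi^2u^\mu=N(1+d,\vec v)$, with $d=\delta n/n-3\Psi$. Its conservation gives $d'+\nabla\cdot\vec v=0$. Using $\delta\mu/\mu=c_s^2\,\delta n/n$, the components of $u_\mu$ are

$$
u_0=Z\big[1+c_s^2d+(1+3c_s^2)\Psi\big],\qquad u_i=-Zv^i . \tag{19}
$$

The identity $\partial_0u_i-\partial_iu_0=-gF_{0i}$ and Gauss' law read

$$
(Z\vec v)'+Z\,\nabla\big[c_s^2d+(1+3c_s^2)\Psi\big]=g\vec E,\qquad \nabla\cdot\vec E=gNq . \tag{20}
$$

Taking the divergence of the first equation and using $g^2N/Z=m^2$ gives eq. (6).

For a free oscillation the kinetic, compression and electric energies are $\frac12NZv^2$, $\frac12NZc_s^2d^2$ and $\frac12E^2$. Their sum is eq. (11).

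### Fermions

The fermions are ultra-relativistic throughout production and damping. Their comoving Fermi momentum is $p_F=(3\pi^2N)^{1/3}$. Let $\Theta$ be its fractional shift in the direction $\hat n$. The geodesic equation with the electric force gives

$$
\Theta'+ik\cos\vartheta\,(\Theta+\Psi)=\Psi'-\frac{g\,\hat n\cdot\vec E}{p_F}. \tag{21}
$$

The number per coordinate volume is perturbed by $D=3(\Theta-\Psi)$. Gauss' law gives $\hat n\cdot\vec E=-i\cos\vartheta\,gNq/k$.

In the conformal phase $Z=(\lambda N)^{1/3}$ and $m_0^2=g^2N/Z$. The constant $g^2N/p_F$ therefore equals $\beta m_0^2$, and eq. (7) follows.

### Solution

With $y=\sqrt3\cos\vartheta$, the equations in the conformal phase are

$$
\partial_x^2d+d+6\Psi+\kappa^2q=0,\qquad \partial_xD+iy\,(D+6\Psi-\beta\kappa^2q)=0 . \tag{22}
$$

The transform maps $\cos\nu x$ to $w^2/(w^2-\nu^2)$. Since $j_1(x)/x=\frac12\int_0^1(1-\nu^2)\cos\nu x\,d\nu$, we have $\hat\Psi=-\zeta G$. Inserting the initial conditions,

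$$
\hat d-3\zeta=\frac{3\zeta(1-2G)+\kappa^2\hat q}{w^2-1},\qquad
\hat D-3\zeta=\frac{y}{w-y}\Big[3\zeta(1-2G)-\beta\kappa^2\hat q\Big]. \tag{23}
$$

The angular average of $y/(w-y)$ is $b/(w^2-1)$. Subtracting the two equations gives eq. (8), and the residue at $w^2=1+\kappa^2$ gives eq. (10).

There are two simple checks.

- At large $w$, eq. (8) gives $\hat q\to\frac45\zeta w^{-4}$, that is $q\simeq\zeta x^4/30$. A Taylor expansion of eq. (22) gives the same result.
- For $\kappa=0$ the condensate equation is solved by $d=3\zeta(2\sin x/x-\cos x)$. Its late-time amplitude $-3\zeta$ agrees with eq. (10), because $G(1)=1$ and $b(1)=0$.

## Appendix B: Landau damping and the coefficient $C$

Well inside the horizon we can drop $\Psi$ and treat $c_s$ and $m$ as slowly varying. Eqs. (6) and (7) then give the dispersion relation

$$
1-\frac{m^2}{\omega^2-c_s^2k^2}-\frac{3\beta m_0^2}{k^2}\Big[\frac{\omega}{2k}\ln\frac{\omega+k}{\omega-k}-1\Big]=0 . \tag{24}
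$$

The bracket is the angular average of $k^2\cos^2\vartheta/(\omega^2-k^2\cos^2\vartheta)$. Both responses thus have positive spectral weight, and there are no growing modes.

For $\omega<k$ the left side has imaginary part $3\pi\beta m_0^2\omega/(2k^3)$. Its derivative with respect to $\omega$ at the plasmon is $2\omega/m^2$. The amplitude therefore decays at the rate

$$
\gamma=\frac{3\pi}{4}\,\frac{\beta\,m_0^2\,m^2}{k^3}. \tag{25}
$$

Damping stops when $m^2=(1-c_s^2)k^2$. By eq. (4) this happens at $\sigma=\sigma_\kappa$, as defined in eq. (14), and $\omega>k$ at all later times.

In radiation domination $m_0\eta=r\,a/a_1$, so eq. (4) gives

$$
m^2\,d\eta=m_0\,r\,\frac{3+\sigma^2}{3(1+\sigma^2)}\,d\sigma . \tag{26}
$$

Integrating from $0$ to $\sigma_\kappa$, we find $2\int\gamma\,d\eta=\beta r\Delta(\kappa)$, which is eq. (14).

The branch-cut part of $q$ decays as $1/(k\eta)$. It can feed the plasmon again when $\omega$ crosses $k$. By stationary phase, the relative change in amplitude is at most of order $(k\eta)^{-1/2}$ at the crossing, which vanishes for $r\to\infty$.

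Evaluating eqs. (9), (12) and (14) gives:

| $\kappa$ | 0 | 1/8 | 1/4 | 3/8 | 1/2 | 3/4 | 1 |
|---|---|---|---|---|---|---|---|
| $W$ | 1 | 0.887 | 0.720 | 0.573 | 0.458 | 0.315 | 0.253 |
| $\Delta$ | 0 | 0.0071 | 0.038 | 0.102 | 0.203 | 0.513 | 0.894 |

The values of $C$ in table 1 follow from Simpson's rule on these points. Without damping the same rule gives $C=0.79$. We have left out the positive contribution from $\kappa>1$, so the quoted couplings are slight underestimates.
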